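\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bb}{{\bf B}}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\proof}{\vskip 0.2 cm\par\noindent{\sc Proof: }}
\newcommand{\rmks}{\vskip 0.3 cm\noindent{\sc Remarks: }}
\newcommand{\qed}{~{\sc Q.e.d.}\vskip 0.2 cm}

\begin{document}
\title{Cross Ratios, Recurrence and the Labourie--McShane Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Labourie--McShane identities for cross ratios, at a boundary component and at a cusp. It uses neither the Birman--Series theorem nor geodesic laminations. At a boundary component it needs no regularity of the cross ratio, not even continuity.
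\end{abstract}

\section{Introduction}

In \cite{McS}, G. McShane shows that a finite area hyperbolic surface with one cusp satisfies
$$
\sum_{P}\frac{1}{1+e^{\ell(\partial P)/2}}=1,
$$
where $P$ runs over the marked pairs of pants containing the cusp. M. Mirzakhani \cite{Mir} and S. P. Tan, Y. L. Wong and Y. Zhang \cite{TWZ} obtain the analogue for geodesic boundary. In \cite{LM}, F. Labourie and G. McShane replace the metric by an ordered cross ratio $\bb$ on the boundary at infinity of the fundamental group. The simplest case of their main theorem reads as follows.

\begin{theorem}{\sc[Labourie--McShane]}
Let $\Sigma$ be a compact surface with one boundary component $\alpha$, and let $\bb$ be an ordered cross ratio. Then the period of $\alpha$ is
$$
\ell_\bb(\alpha)=\sum_{(\alpha,\beta,\gamma)}\log\bb(\alpha^+,\gamma^-,\alpha^-,\beta^+),
$$
the sum being over the isotopy classes of marked pairs of pants with first boundary component $\alpha$.
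\end{theorem}

The purpose of this article is to give a simpler proof of the complete result \cite[Sections 4.1 and 4.2]{LM}. This allows any number of boundary components and cusps, and includes an identity at a cusp: see Theorems \ref{boundary} and \ref{cusp}.

{\em Throughout, $\Sigma$ is a connected oriented surface of finite type and negative Euler characteristic, with at least one boundary component or cusp.}

\vskip 0.2cm
Each term of the identity is the length of an arc, called a {\em gap}, in a circle of length $\ell_\bb(\alpha)$. One must show that the gaps are disjoint and have full measure. The proof in \cite{LM} imports two substantial results. The first is the classification of gaps in \cite{McS,Mir}, which rests on geodesic laminations. The second is the theorem of Birman and Series \cite{BS}, by which the remaining set has Hausdorff dimension zero. Hölder continuity then transports this to $\bb$.

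Our main observation is that, at a boundary component, the measure statement follows from the axioms of a cross ratio. The logarithm of $\bb$ is a positive invariant function $\mu(I,J)$ of two disjoint intervals, additive in each. The length of $J$ is $|J|=\mu(A,J)$, where $A=[\alpha^-,\alpha^+]$. Since the translates of $A$ are disjoint,
$$
\sum_{gA\subset I}|g^{-1}J|=\sum_{gA\subset I}\mu(gA,J)\leq\mu(I,J).
$$
For suitable $I$ and $J$, a point outside the gaps lies in infinitely many of the intervals $g^{-1}J$, and the Borel--Cantelli lemma concludes. At a cusp, the Lebesgue density theorem takes over this role. Apart from these two facts we use only elementary hyperbolic geometry and surface topology. Everything we need about gaps is proved in Proposition \ref{gaps}.

\vskip 0.2cm
We now discuss earlier work. Bowditch's proof \cite{Bow} avoids the Birman--Series theorem for the hyperbolic punctured torus. Its extension to higher genus and to cross ratios by Labourie and Tan \cite{LT} uses that theorem again, as do the identities of Huang and Sun \cite{HS}. For hyperbolic surfaces with boundary, Bridgeman and Tan \cite{BT} point out that it is enough to know that the limit set has measure zero, and that the fine structure of the set of simple rays is irrelevant. We follow this outline. Vlamis and Yarmola \cite{VY} prove the measure zero statement for Hitchin representations, using doubling, the regularity of the Frenet curve and ergodicity. Fanoni and Pozzetti \cite{FP} prove it for Anosov maximal representations by finding holes of definite proportion, an argument they credit to Bowditch and compare with one of Tukia. Our treatment of the cusp is of this last kind.

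The topological ideas are classical. The pair of pants built from the first self-intersection of a ray appears in \cite{Mir,TWZ,BT}. Goodman-Strauss and Rieck \cite{GR} reprove McShane's description of simple rays by equivariant arguments in the plane. Our arcs $U(\beta,a)$ are the half gaps described by Bowditch and Sakuma \cite{BoS}. Reading a positive cross ratio as a measure on geodesics is also standard, see \cite{MZ}.

\tableofcontents

\section{Cross ratios and the boundary at infinity}

\subsection{The boundary at infinity}

Fix a finite area hyperbolic metric on $\Sigma$ with geodesic boundary and the prescribed cusps. Then $\Gamma=\pi_1(\Sigma)$ acts on the hyperbolic plane and on its circle at infinity $\TT$. The {\em boundary at infinity} of $\Sigma$ is the limit set $\Lambda\subset\TT$. It has no isolated points, every orbit in it is dense, and its convex hull is the universal cover of $\Sigma$. We write $[x,y]$ for the positive arc of $\TT$ from $x$ to $y$. An {\em interval} is such an arc with distinct endpoints in $\Lambda$.

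The attracting and repelling fixed points of $\delta\in\Gamma\setminus\{1\}$ are denoted by $\delta^+$ and $\delta^-$. They coincide when $\delta$ is parabolic.

\begin{definition}{\sc[End elements]}
An {\em end element} is a primitive element of $\Gamma$ which represents a boundary component or a loop round a cusp, oriented with the surface on its left.
\end{definition}

The components of $\TT\setminus\Lambda$ are the arcs $]\delta^-,\delta^+[$, where $\delta$ is a hyperbolic end element. An end element moves the points of $\Lambda$ that it does not fix in the negative direction.

We fix an end element $\alpha$ and set
$$
a=\alpha^+,\qquad A=[\alpha^-,\alpha^+],\qquad \Lambda_\alpha=\Lambda\setminus A,
$$
with $A=\{a\}$ if $\alpha$ is parabolic. Both $a$ and $A$ have stabiliser $\langle\alpha\rangle$. The orientation orders the line $\TT\setminus A$. We have $\alpha y<y$ on this line, and every end element $\delta\neq\alpha$ satisfies
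\begin{equation}\label{order}
\delta^{-1}a<\delta^-\leq\delta^+<\delta a.
\end{equation}
For $t\in\Lambda_\alpha$, let $L_t$ be the geodesic from $a$ to $t$, parametrised by arc length. The next lemma is the usual description of conical limit points.

\begin{lemma}\label{recurrence}{\sc[Recurrence]}
Suppose that no end element fixes $t\in\Lambda_\alpha$. Then there are elements $g_n\in\Gamma$ and distinct points $u,v\in\Lambda$ such that
\begin{itemize}
\item $g_nt\to u$, and $g_n\to v$ uniformly on compact subsets of $\TT\setminus\{t\}$,
\item both components of $\TT\setminus\{u,v\}$ meet $\Lambda$.
\end{itemize}
\end{lemma}

\proof The projection of $L_t$ does not eventually stay in a small collar of the boundary or a small neighbourhood of a cusp, since then an end element would fix $t$. So there are $s_n\to+\infty$ and $g_n\in\Gamma$ such that the vectors $g_n\dot L_t(s_n)$ converge to a vector based in the interior of the convex hull of $\Lambda$. Let $h_n$ be the translation by $s_n$ along $L_t$. Then $g_nh_n$ converges to an isometry $h$. Put $u=h(t)$ and $v=h(a)$.

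The first assertion holds because $h_n^{-1}$ fixes $t$ and tends to $a$ locally uniformly elsewhere. The second holds because $h(L_t)$ meets the interior of the convex hull.\qed

\subsection{Cross ratios}

\begin{definition}\label{defcr}{\sc[Ordered cross ratio]}
An {\em ordered cross ratio} is a $\Gamma$-invariant real function $\bb$ on $\{(x,y,z,t)\in\Lambda^4\mid x\neq t,\ y\neq z\}$ which satisfies, wherever the terms are defined,
\begin{eqnarray*}
\bb(x,y,x,t)&=&\bb(x,y,z,y)\ =\ 1,\\
\bb(x,y,z,t)&=&\bb(x,y,w,t)\,\bb(w,y,z,t),\\
\bb(x,y,z,t)&=&\bb(x,y,z,w)\,\bb(x,w,z,t),
\end{eqnarray*}
and such that $\bb(y,w,x,z)>1$ when $x,y,z,w$ are distinct and in positive cyclic order.
\end{definition}

The definition in \cite{LM} also asks for Hölder continuity and for some further normalisation and sign conditions. We shall not use them.

On quadruples of distinct points, exchanging the first and third arguments inverts $\bb$, and so does exchanging the second and fourth. For disjoint intervals $I=[x,y]$ and $J=[z,w]$, put
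$$
\mu(I,J)=\log\bb(y,w,x,z).
$$
By the definition, $\mu$ is positive, $\Gamma$-invariant, and additive when either interval is subdivided.

\section{Gaps and pairs of pants}

No cross ratio appears in this section.

\subsection{Pairs of pants}

Take an oriented three-holed sphere with standard boundary generators $\alpha_0,\beta_0,\gamma_0$, where $\alpha_0\gamma_0\beta_0=1$. Let $\mathcal P_\alpha$ be the set of isotopy classes of its orientation preserving incompressible embeddings in $\Sigma$ which send $\alpha_0$ to the class of $\alpha$. Such a {\em marked pair of pants} is {\em represented} by the image $(\alpha,\beta,\gamma)$ of the generators. Let $\mathcal S_\alpha\subset\mathcal P_\alpha$ consist of the classes for which $\beta$ represents a boundary component of $\Sigma$. An unmarked pair of pants is thus counted twice in $\mathcal P_\alpha$, and it is counted in $\mathcal S_\alpha$ once for each further boundary component of $\Sigma$ that it contains.

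We use three standard facts of surface topology; see \cite[Chapter 1]{FM} for background.
\begin{itemize}
\item[(a)] Since homotopic embeddings are isotopic, $\mathcal P_\alpha$ is the set of representing triples modulo conjugation by $\langle\alpha\rangle$.
\item[(b)] The elements $\beta$ and $\gamma$ are primitive, and $\alpha,\beta,\gamma$ are end elements of the Fuchsian group that they generate. Neither $\beta$ nor $\gamma$ is conjugate to a power of $\alpha$, since otherwise the pair of pants would lie in an annulus.
\item[(c)] Let $Q\subset\Sigma$ be a three-holed sphere with one boundary curve representing $\alpha$ and the other two homotopically nontrivial. Let $\eta$ be the class of one of these two, oriented as the boundary of $Q$ and joined to the first curve by an embedded arc in $Q$. Then $Q$ can be marked so that $\beta=\eta$, and also so that $\gamma=\eta$.
\end{itemize}
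By (b), the fixed points of $\beta$ and $\gamma$ are not in $\Gamma a$, and Inequalities (\ref{order}) hold for $\delta=\beta$ and $\delta=\gamma$. As $\alpha\gamma\beta=1$, we get
\begin{equation}\label{pantorder}
\beta^-\leq\beta^+<\beta a=\gamma^{-1}a<\gamma^-.
\end{equation}

\begin{definition}{\sc[Gaps]}
The {\em pant gap} of a representing triple $(\alpha,\beta,\gamma)$ is the interval $[\beta^+,\gamma^-]$. If the triple represents an element of $\mathcal S_\alpha$, it also has a {\em boundary gap} $[\beta^-,\beta^+]$.
\end{definition}

\subsection{Loops on a geodesic}

If $\delta\in\Gamma$ does not fix $x\in\TT$, let $U(\delta,x)$ be the open arc bounded by $\delta^+$ and $\delta x$ which does not contain $x$. It contains $\delta^kx$ for every $k\geq2$.

\begin{lemma}\label{loop}{\sc[Loops]}
Let $L$ be the geodesic from $x$ to $t$. Then $t\in U(\delta,x)$ if and only if $\delta$ sends some point of $L$ to a later point of $L$.
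\end{lemma}

\proof Choose upper half plane coordinates, possibly reversing the orientation, in which either $\delta(z)=z+1$, or $\delta(z)=\lambda z$ with $\lambda>1$ and $x>0$. Then $U(\delta,x)$ is the set of real numbers greater than $\delta x$.

If $t=\infty$, or if $t\leq0$ in the second case, then $L$ and $\delta L$ are disjoint. Otherwise $L$ is a half circle on which $\delta$ increases the real part. So $\delta$ sends a point of $L$ to a later point exactly when $x<t$ and $L$ meets $\delta L$, that is, when $\delta x<t$.\qed

We call $t\in\Lambda_\alpha$ {\em simple} if $L_t$ projects injectively to $\Sigma$. The geodesics $\alpha^kL_t$ are pairwise disjoint. Hence, by the lemma, $t$ is simple if and only if it lies in none of the arcs $U(\delta,a)$ with $\delta\notin\langle\alpha\rangle$.

\subsection{The position of the gaps}

\begin{proposition}\label{gaps}{\sc[Disjointness and covering]}
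\begin{enumerate}
\item The pant gaps and boundary gaps of the various triples have pairwise disjoint interiors.
\item For every $\delta\notin\langle\alpha\rangle$, the arc $U(\delta,a)$ lies in a pant gap.
\item For every end element $\delta\neq\alpha$, each of $[\delta^{-1}a,\delta^-]$, $[\delta^-,\delta^+]$ and $[\delta^+,\delta a]$ lies in a gap.
\end{enumerate}
\end{proposition}

\proof 1. Let $K$ be the set of simple points outside $\Gamma a$. The endpoints of every gap belong to $K$. Indeed, take the embedded arc in the pair of pants from the first boundary curve to the second or third, and let it spiral towards these curves at both ends. With suitable directions of spiralling, we obtain an embedded line with a lift running from $a$ to the given endpoint $t$. This lift is disjoint from its translates. So $\{a,t\}$ is linked with none of its translates, and $t$ is simple.

On the other hand, the interior of a gap misses $K$. For a boundary gap it even misses $\Lambda$, and for a pant gap it equals
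$$
U(\beta,a)\cup\{\beta a\}\cup U(\gamma^{-1},a)
$$
by (\ref{pantorder}). Therefore two gaps whose interiors meet are the same interval. They are of the same type, since only pant gaps have interior points in $\Lambda$. So they have the same $\beta^+$. This point determines $\beta$, as the generator of its stabiliser which satisfies (\ref{order}), and $\beta$ determines $\gamma$.

\vskip 0.1cm
2. The arc $U(\delta,a)$ contains no simple point, hence no endpoint of a gap. It is therefore enough to show that its point $t=\delta^2a$ lies in a pant gap.

The projection $c$ of $L_t$ lies in the interior of $\Sigma$ and is not injective. As $s\to-\infty$, the point $c(s)$ goes monotonically out of the end $\alpha$. Hence each ray $c(]-\infty,s])$ has finitely many self-intersections, all transverse. Let $s_1$ be the first time at which $c(s_1)=c(s_0)$ for some $s_0<s_1$, and write $L_t(s_1)=\varepsilon L_t(s_0)$ with $\varepsilon\in\Gamma$. Then $\varepsilon\notin\langle\alpha\rangle$, and $t\in U(\varepsilon,a)$ by Lemma \ref{loop}.

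Cut the lasso $c(]-\infty,s_1])$ by a simple closed curve round the end $\alpha$, so far out that they meet only once, and discard the infinite tail. We are left with two disjoint circles joined by an arc. A regular neighbourhood of this graph is a three-holed sphere $Q$. Its first boundary curve represents $\alpha$. Its second, reached along the arc, represents $\eta=\varepsilon^{\pm1}$. Its third is nontrivial, because $\alpha\eta\neq1$.

By (c), we may mark $Q$ so that $\beta=\varepsilon$ if $\eta=\varepsilon$, and so that $\gamma=\varepsilon^{-1}$ if $\eta=\varepsilon^{-1}$. Then $U(\varepsilon,a)$ is $U(\beta,a)$ or $U(\gamma^{-1},a)$, and $t$ lies in the pant gap of this triple.

\vskip 0.1cm
3. The first and last intervals are the closures of $U(\delta^{-1},a)$ and $U(\delta,a)$, so they lie in pant gaps. This settles the parabolic case. Suppose that $\delta$ is hyperbolic, and let $[\beta^+,\gamma^-]$ contain $[\delta^+,\delta a]$. If $\beta^+=\delta^+$, then $\beta=\delta$ and $[\delta^-,\delta^+]$ is a boundary gap. Otherwise $\beta^+\leq\delta^-$, because $]\delta^-,\delta^+[$ misses $\Lambda$, and so $[\delta^-,\delta^+]\subset[\beta^+,\gamma^-]$.\qed

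\section{Identities}

We use two facts from measure theory \cite[1.41, 7.10 and 7.12]{Ru}.
\begin{itemize}
\item {\sc Borel--Cantelli:} if countably many sets have summable measures, then almost every point belongs to only finitely many of them.
\item {\sc Lebesgue density:} if $E\subset\RR$ is measurable, then for almost every $r\in E$ the proportion of $E$ in a segment containing $r$ tends to $1$ as the length of the segment tends to $0$.
\end{itemize}

\subsection{Measuring the gaps}

Both identities come from an increasing function $F:\Lambda_\alpha\to\RR$, not assumed continuous, such that $F(\alpha y)=F(y)-\ell$ for a constant $\ell>0$. For an interval $J=[x,y]$ disjoint from $A$, put
$$
\widehat J=[F(x),F(y)],\qquad |J|=F(y)-F(x).
$$
Let $E\subset\RR$ be the complement of the union of the segments $\widehat J$, where $J$ runs over the gaps. For $r\in\RR$, define a point of $\Lambda_\alpha$ by
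$$
t(r)=\sup\{y\in\Lambda_\alpha\mid F(y)\leq r\}.
$$
Since $F$ is increasing,
\begin{equation}\label{inside}
t(r)\hbox{ is interior to }J\ \Longrightarrow\ r\in\widehat J.
\end{equation}

\begin{lemma}\label{reduction}{\sc[Reduction]}
If $r\in E$, then $t(r)$ is simple and no end element fixes it. If $E$ has Lebesgue measure zero, then
\begin{equation}\label{sum}
\ell=\sum_{\mathcal P_\alpha}\big(F(\gamma^-)-F(\beta^+)\big)+\sum_{\mathcal S_\alpha}\big(F(\beta^+)-F(\beta^-)\big).
\end{equation}
\end{lemma}

\proof We apply the three parts of Proposition \ref{gaps}. If $t(r)$ is not simple, it is interior to a gap by Part 2, so $r\notin E$ by (\ref{inside}). If an end element $\delta$ fixes $t(r)$, then $F(\delta^{-1}a)\leq r\leq F(\delta a)$ by (\ref{order}) and (\ref{inside}), so $r\notin E$ by Part 3.

By Part 1, the segments $\widehat J$ associated to gaps have disjoint interiors. Translation by $\ell$ permutes them, and by (a) the orbits correspond to the terms of (\ref{sum}). So the right hand side of (\ref{sum}) is the measure of the complement of $E$ in $\RR/\ell\mathbb Z$.\qed

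\subsection{The identity at a boundary component}

Suppose that $\alpha$ is hyperbolic. Its {\em period} is
$$
\ell_\bb(\alpha)=\log\bb(\alpha^-,\alpha y,\alpha^+,y)=\mu(A,[\alpha y,y]).
$$
By additivity and invariance, it does not depend on $y\in\Lambda_\alpha$.

\begin{theorem}\label{boundary}
For every ordered cross ratio $\bb$,
$$
\ell_\bb(\alpha)=\sum_{\mathcal P_\alpha}\log\bb(\alpha^+,\gamma^-,\alpha^-,\beta^+)+\sum_{\mathcal S_\alpha}\log\bb(\alpha^+,\beta^+,\alpha^-,\beta^-).
$$
\end{theorem}

\proof Fix $\zeta\in\Lambda_\alpha$ and take $F(y)=\log\bb(\alpha^+,y,\alpha^-,\zeta)$, as in \cite{LM}. Then $|J|=\mu(A,J)$ and $\ell=\ell_\bb(\alpha)$, so the identity is Equation (\ref{sum}). We must show that $E$ has measure zero.

Let $I$ and $J$ be disjoint intervals with endpoints in the countable set $\Gamma a$. Consider the cosets $g\langle\alpha\rangle$ such that $gA\subset I$. The corresponding intervals $gA$ are pairwise disjoint. Summing over these cosets, we get
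\begin{equation}\label{key}
\sum|g^{-1}J|=\sum\mu(gA,J)\leq\mu(I,J)<\infty.
\end{equation}
The image of $\widehat{g^{-1}J}$ in $\RR/\ell\mathbb Z$ depends only on the coset. By Borel--Cantelli, the points lying in this image for infinitely many of the cosets form a null set $N(I,J)$.

Now let $r\in E$, and apply Lemma \ref{recurrence} to $t=t(r)$. Both arcs between $u$ and $v$ contain infinitely many points of $\Gamma a$. So we can choose $I$ and $J$ as above with $v$ interior to $I$ and $u$ interior to $J$. For large $n$ we have $g_nA\subset I$, and $t$ is interior to $g_n^{-1}J$, whence $r\in\widehat{g_n^{-1}J}$ by (\ref{inside}). The intervals $g_nA$ shrink to a point, so infinitely many cosets occur. Thus the image of $E$ lies in the countable union of the null sets $N(I,J)$.\qed

\rmks
\begin{itemize}
\item This is the Poincaré recurrence argument: almost every geodesic which enters $\Sigma$ through $\alpha$ eventually leaves every compact subset of the interior.
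\item Inequality (\ref{key}) comes from the first cocycle identity. The proof in \cite{LM} does without that identity and uses Hölder continuity instead.
\end{itemize}

\subsection{The identity at a cusp}

Suppose that $\alpha$ is parabolic. The statement now involves derivatives. The hypothesis below is that of \cite[Section 4.2]{LM} with the Hölder conditions removed.

\begin{definition}{\sc[Regular cross ratio]}
An ordered cross ratio is {\em regular} if $\Lambda$ has an orientation preserving embedding in a circle for which $\Gamma$ acts by $C^1$ maps and the following holds. For distinct $s,t\in\Lambda$, the function $(x,y)\mapsto\bb(x,s,y,t)$ is the restriction of a $C^1$ function near each point $(x,x)$ with $x\neq s,t$, and
$$
D_x(s,t):=\partial_y\log\bb(x,s,y,t)\big\vert_{y=x}\neq0.
$$
\end{definition}

For an interval $J=[s,t]$ and $x\in\Lambda\setminus J$, write $D_x(J)=D_x(s,t)$. This is the limit of $\mu(I,J)/{\rm length}(I)$ as an interval $I$ with endpoint $x$ shrinks to $x$. It is therefore positive, and it is continuous in $x$ by hypothesis. The invariance of $\mu$ gives
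\begin{equation}\label{ratio}
\frac{D_{gx}(gJ')}{D_{gx}(gJ)}=\frac{D_x(J')}{D_x(J)}\qquad\hbox{for }g\in\Gamma.
\end{equation}
The element $\alpha$ attracts on one side of $a$ and repels on the other, so its derivative at $a$ is $1$. Hence $D_a(\alpha J)=D_a(J)$.

Fix $\zeta\in\Lambda_\alpha$ and take $F(y)=D_a(\zeta,y)$, with $F(\zeta)=0$. The second cocycle identity gives $|J|=D_a(J)$. So $F$ is increasing, and $\ell=F(y)-F(\alpha y)$ is a positive constant. The cusp gap functions of \cite{LM} are values of
$$
W_\alpha(s,t)=\frac{D_a(s,t)}{D_a(\zeta,\alpha\zeta)}=\frac{F(s)-F(t)}{\ell}.
$$

\begin{theorem}\label{cusp}
For every regular cross ratio,
$$
1=\sum_{\mathcal P_\alpha}W_\alpha(\gamma^-,\beta^+)+\sum_{\mathcal S_\alpha}W_\alpha(\beta^+,\beta^-).
$$
\end{theorem}

\proof The identity is Equation (\ref{sum}) divided by $\ell$. By Lebesgue density, it suffices to show that no $r\in E$ is a density point of $E$.

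Apply Lemma \ref{recurrence} to $t=t(r)$. Choose $\delta\in\Gamma$ not fixing $v$, and let $J'\subset U(\delta,v)$ be the interval bounded by $\delta^2v$ and $\delta^3v$. Both arcs between $u$ and $v$ meet $\Lambda$, so there is an interval $J\supset J'$ which avoids $v$ and has $u$ in its interior. Put $J_n=g_n^{-1}J$ and $J'_n=g_n^{-1}J'$.

The intervals $J_n$ shrink to $t$. For large $n$ they have $t$ in their interior, so that $r\in\widehat J_n$. Since $g_na\to v$, for large $n$ we also have $J'\subset U(\delta,g_na)$, that is,
$$
J'_n\subset U(g_n^{-1}\delta g_n,a).
$$
By Proposition \ref{gaps}, the interval $J'_n$ lies in a gap, so the subsegment $\widehat{J'_n}$ of $\widehat J_n$ misses $E$. By (\ref{ratio}),
\begin{equation}\label{hole}
\frac{|J'_n|}{|J_n|}=\frac{D_{g_na}(J')}{D_{g_na}(J)}\longrightarrow\frac{D_v(J')}{D_v(J)}>0.
\end{equation}
Finally, the intervals $J'_n$ tend to $t$ and do not contain it, as $t$ is simple. A monotone function has one-sided limits, so $|J'_n|\to0$, and then $|J_n|\to0$ by (\ref{hole}). Thus $r$ lies in arbitrarily short segments of which a definite proportion misses $E$.\qed

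\end{document}
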